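\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
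\newcommand{\DT}{\operatorname{DT}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Quantum Riemann-Hilbert problems for uncoupled BPS structures]{The quantum Riemann-Hilbert problem for\\ arbitrary uncoupled BPS structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri, Bridgeland and Stoppa solved the quantum Riemann-Hilbert problem for refined BPS structures which are finite, uncoupled, palindromic and integral. We keep only the uncoupled condition, and determine exactly when there is a solution. We also prove a uniqueness theorem, answer their question on the adjoint form, and solve the obstructed problems on smaller domains.
\end{abstract}

\maketitle

\section{Introduction}

The wall-crossing formula of Donaldson-Thomas (DT) theory leads to Riemann-Hilbert problems whose jumps are built from DT invariants. They originate with Gaiotto, Moore and Neitzke \cite{GMN}, and were formulated for BPS structures by Bridgeland \cite{RHDT}. For unrefined uncoupled structures, solutions are known in the finite integral case \cite{Bar,RHDT}, for the conifold and other flopping contractions \cite{AP,conifold,Kos}, and in a weak form for elliptic threefolds \cite{BT}.

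Barbieri, Bridgeland and Stoppa \cite{BBS} posed a quantum version of the problem. They solved it for refined BPS structures which are finite, uncoupled, palindromic and integral. Chuang \cite{Ch} then treated one infinite example, the resolved conifold, for a restricted range of the quantum parameter. Alexandrov and Bendriss \cite{AB} gave a formal series solution for general refined structures, leaving aside convergence and uniqueness.

Here we find a necessary and sufficient condition for the problem of \cite{BBS} to be solvable. It applies to every uncoupled structure for which the jumps are defined, even if the active rays are dense. The solvable class is strictly larger than that of \cite{BBS}: it contains structures which are neither finite, nor palindromic, nor integral. We go on to show that on a smaller domain every finite uncoupled structure has a unique solution in adjoint form, as do the loop quivers. The algebra we use is adapted to uncoupled structures, and we prove nothing about coupled ones.

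\subsection{Refined BPS structures}

Following \cite{BBS}, a refined BPS structure $(\Gamma,Z,\Omega)$ consists of a lattice $\Gamma$ with an integral skew form $\pair{-}{-}$, a homomorphism $Z\colon\Gamma\to\bC$, and Laurent polynomials
\[\Omega(\gamma)=\sum_n\Omega_n(\gamma)\,\bL^{n/2}\in\bQ[\bL^{\pm1/2}],\qquad \Omega(-\gamma)=\Omega(\gamma),\quad\Omega(0)=0.\]
If $\Omega(\gamma)\neq0$, the class $\gamma$ and the ray $\bR_{>0}Z(\gamma)$ are called active. The support property requires that $|Z(\gamma)|\geq\kappa\|\gamma\|$ for all active classes and some fixed $\kappa>0$. The structure is \emph{finite} if there are finitely many active classes, \emph{uncoupled} if they pair to zero with each other, \emph{palindromic} if $\Omega_n=\Omega_{-n}$, and \emph{integral} if all $\Omega_n(\gamma)$ are integers.

All our structures are uncoupled. Choose a primitive isotropic sublattice $\Gamma_e$ containing the active classes, and any complement $\Gamma_m$. Put
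\[V=\Hom(\Gamma_e,\bC)\supset V_\bR\supset V_\bZ,\qquad X=\cH\times V,\]
where $\cH$ is the upper half-plane, and write $p=(\tau,\theta)$ for a point of $X$. We use the functions
\[v=q^{1/2}=-\bL^{1/2}=e^{\pi i\tau},\qquad y_\gamma=e^{2\pi i\theta(\gamma)}\quad(\gamma\in\Gamma_e).\]
Let $\cM(X)$ be the field of meromorphic functions on $X$. The extended quantum torus algebra of \cite[Section 5.1]{BBS} is
\begin{equation}\label{alg}
\cA=\bigoplus_{\beta\in\Gamma_m}\cM(X)\,y_\beta,\qquad y_\beta*f=(T_\beta^*f)\,y_\beta,\qquad y_\beta*y_{\beta'}=v^{\pair{\beta}{\beta'}}y_{\beta+\beta'},
\end{equation}
where $T_\beta(\tau,\theta)=(\tau,\theta+\tau\pair{\beta}{-})$.

Fix a quadratic refinement $\sigma$. We only use its restriction to $\Gamma_e$, which is a character with values $\pm1$. With $\bE_q(x)=\prod_{k\geq0}(1-q^kx)$, the product attached to a ray or sector $\Delta$ is
\[\DT_q(\Delta)=\prod_{Z(\gamma)\in\Delta}\prod_{n}\bE_q\big(\sigma(\gamma)v^{n+1}y_\gamma\big)^{(-1)^{n-1}\Omega_n(\gamma)}=\exp\sum_{Z(\gamma)\in\Delta}D(\gamma)\,y_\gamma .\]
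Here, writing $\Omega(\gamma;v)=\sum_n\Omega_n(\gamma)(-v)^n$, we have
\begin{equation}\label{D}
D(\gamma)=\sigma(\gamma)\sum_{k|\gamma}\frac{\Omega(\gamma/k;v^k)}{k\,(v^{-k}-v^k)} .
\end{equation}
Define $d(\gamma)\geq0$ by $\pair{\Gamma}{\gamma}=d(\gamma)\bZ$. Classes with $d(\gamma)=0$ contribute central factors, which do not affect the jumps $\Ad_{\DT_q(\Delta)}$. \emph{We discard them, and assume throughout that $d(\gamma)>0$ for active classes.} This is automatic for doubled structures. Our criterion is expressed through the Laurent polynomials
\[N(\gamma)=\big(v^{-d(\gamma)}-v^{d(\gamma)}\big)\,D(\gamma)\in\bQ[v^{\pm1}].\]

\begin{defn}
Let $c(\gamma)$, for $\gamma\in\Gamma_e\setminus\{0\}$, be holomorphic functions on $\cH$.
\begin{itemize}
\item[(a)] The family $c$ is \emph{exponentially bounded} if on each compact subset of $\cH$ one has $|c(\gamma)|\leq e^{C\|\gamma\|}$ for some $C$.
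\item[(b)] It is \emph{rapidly decreasing} if on each compact subset one has $c(\gamma)=O(e^{-R\|\gamma\|})$ for every $R$.
\end{itemize}
The structure is \emph{convergent} if $N$, or equivalently $D$, is exponentially bounded.
\end{defn}

Convergence is what is needed for the series defining the jumps to have a sum. Finite structures are convergent.

\subsection{The criterion}

The quantum Riemann-Hilbert problem asks for meromorphic families of automorphisms $\Psi_r(t)$ of $\cA$, one for each non-active ray $r$. They should have the prescribed jumps, tend to the identity as $t\to0$, and grow polynomially as $t\to\infty$. The precise statement is Problem \ref{qRH}.

Given a primitive class $\gamma\in\Gamma_e$ and a monic polynomial $P(\tau,\alpha)\in\cO(\cH)[\alpha]$, put
\[N_{\gamma,P}(k\gamma)=\frac1{|k|}\sum_{P(\tau,\alpha)=0}e^{2\pi ik\alpha},\qquad k\in\bZ\setminus\{0\},\]
where roots are counted with multiplicity, and let $N_{\gamma,P}$ vanish off $\bZ\gamma$. The doubled A$_1$ structure of \cite{BBS} has $N=N_{\gamma,P}$ with $P=\alpha+\frac12$.

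\begin{thm}\label{main}
The quantum Riemann-Hilbert problem of a convergent, uncoupled refined BPS structure has a solution if and only if
\begin{equation}\label{crit}
N=\sum_{j=1}^s m_j\,N_{\gamma_j,P_j}+e,
\end{equation}
where $m_j\in\bZ$, each $\gamma_j$ is a primitive class with an active multiple, each $P_j\in\cO(\cH)[\alpha]$ is monic, and $e$ is rapidly decreasing. In that case a solution is given by the explicit formulae \eqref{sol1} and \eqref{sol2}.
\end{thm}

Thus, up to a term with entire jumps, a solvable structure is a finite superposition of A$_1$ structures translated by $\tau$-dependent amounts.

\begin{example}
Let $\Gamma=\bZ\gamma\oplus\bZ\gamma^\vee$ with $\pair{\gamma^\vee}{\gamma}=1$, $Z(\gamma)\neq0$ and $\sigma(\gamma)=1$. Fix $b\in\bQ$. By M\"obius inversion in \eqref{D}, we can define $\Omega$ on $\bZ\gamma$ by
\[\DT_q\big(\bR_{>0}Z(\gamma)\big)=e^{by_\gamma}\,\frac{R(vy_\gamma)}{R(v^{-1}y_\gamma)},\qquad R(y)=1+(4+v)y+y^2.\]
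Since $|v|<1$, the roots of $R$ are distinct, and so equal $e^{\pm2\pi i\lambda}$ for some $\lambda\in\cO(\cH)$. Then
\[|k|\,N(k\gamma)=(v^{-k}-v^k)^2(e^{2\pi ik\lambda}+e^{-2\pi ik\lambda})\qquad(|k|\geq2),\]
so the problem is solvable. On the other hand $\Omega(\gamma;v)=b(v^{-1}-v)-(4+v)(v^{-1}-v)^2$ is not palindromic, and the structure is infinite by Theorem \ref{explicit}(a) below. It is integral for $b=0$, and not integral for $b=\frac12$.
\end{example}

\subsection{Two special cases}

In the following situations the criterion can be made completely explicit.

\begin{thm}\label{explicit}
Consider a convergent, uncoupled refined BPS structure.
\begin{itemize}
\item[(a)] If it is finite, then the problem is solvable if and only if the structure is palindromic and integral.
\item[(b)] If it is integral, and $\Omega(\gamma;1)\neq0$ for all active $\gamma$, then the problem is solvable if and only if the structure is finite and palindromic.
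\end{itemize}
\end{thm}

The existence statement in (a) is the theorem of \cite[Section 5.3]{BBS}, without the assumption made there on the quadratic refinement. Part (b) shows that the doubled conifold structure of \cite{Ch} has no solution in the algebra \eqref{alg}, so that some restriction on $(\tau,\theta)$, as imposed there, is unavoidable. By positivity \cite{Ef}, part (b) also rules out the doubled $m$-loop quivers with $m\geq1$, for which $\Omega=\bL^{m/2}$ in dimension one.

We will see that every solution fixes $\cM(X)$ and has the form $\Psi_r(t)(y_\beta)=f_{r,\beta}(p,t)\,y_\beta$. In the uniqueness remark of \cite[Section 3.7]{BBS} this had to be assumed. We call the $f_{r,\beta}$ the multipliers of the solution. For $\theta_0\in V_\bR$ consider the real slice
\[X(\theta_0)=i\bR_{>0}\times(\theta_0+iV_\bR)\subset X,\]
which is preserved by every $T_\beta$. Call $\theta_0$ \emph{non-resonant} if $\sigma(\gamma)e^{2\pi i\theta_0(\gamma)}\neq1$ for all active $\gamma$.

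For a finite structure, the multipliers for the rays $r$ in an open sector $\Sigma$ between consecutive active rays glue together. We call the solution \emph{regular at $\theta_0$} if the glued functions are holomorphic and non-zero at all points of $X(\theta_0)\times\overline\Sigma$, the closure being taken in $\bC^*$.

\begin{thm}\label{unique}
For a convergent, uncoupled structure, the multipliers of any two solutions differ by elements of $\cM(X)(t)$ which equal $1$ at $t=0$. If the structure is finite, palindromic and integral, and $\theta_0$ is non-resonant, then exactly one solution is regular at $\theta_0$.
\end{thm}

For the doubled A$_1$ structure and $\theta_0=0$, this characterises the solution found in \cite{BBS}.

\subsection{The adjoint form}

One can try to write $\Psi_r=\Ad_{\psi_r}$ with functions $\psi_r(p,t)$ which themselves jump by $\DT_q(\Delta)(\tau,\theta-Z/2\pi it)$. We call this the \emph{lifted problem}. Whether it has an interesting solution in the doubled A$_1$ case is left open in \cite[Section 3.8]{BBS}. The answer depends on the domain. The same change of domain lets us treat structures excluded by Theorem \ref{main}.

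\begin{thm}\label{adjoint}
Consider a convergent, uncoupled refined BPS structure.
\begin{itemize}
\item[(a)] In the doubled A$_1$ case, no non-zero functions meromorphic over the whole of $X$ have the jumps of the lifted problem.
\item[(b)] There are always nowhere-vanishing holomorphic functions $\psi_r$, defined for small $t$, which have these jumps and tend to $1$ as $t\to0$. The bound on $|t|$ is uniform for $p$ in a compact set and $t$ in a closed subsector of the half-plane centered on $r$.
\item[(c)] Suppose there are finitely many active rays $\ell$, and that each $\DT_q(\ell)$ continues to a nowhere-vanishing real-analytic function on $X(\theta_0)$. Then over $X(\theta_0)$ the lifted problem has a unique piecewise holomorphic solution $\psi$ which has no zeroes, tends to $1$ as $t\to0$, and has polynomial growth as $t\to\infty$.
\end{itemize}
The hypothesis of (c) holds for every finite structure when $\theta_0$ is non-resonant, and for the doubled $m$-loop quivers with suitable $\theta_0$.
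\end{thm}

In case (c), the map $\Ad_\psi$ satisfies all three conditions of the quantum Riemann-Hilbert problem, in the algebra obtained from \eqref{alg} by replacing $\cM(X)$ with the real-analytic functions on $X(\theta_0)$. No palindromic or integrality assumption is needed for this. In case (b) we claim neither uniqueness nor a condition at infinity.

\section{Special functions}

For a ray $r\subset\bC^*$, let $\bH_r$ be the open half-plane centered on $r$. From now on $\Delta$ denotes a closed sector of angle less than $\pi$, with boundary rays $r_-,r_+$ in clockwise order.

\subsection{Modified gamma function}

As in \cite{Bar,BBS}, put
\[\Lambda(w,\eta)=\frac{\Gamma(w+\eta)\,e^w}{\sqrt{2\pi}\;w^{w+\eta-1/2}},\qquad w\in\bC\setminus\bR_{\leq0}.\]
For $z\in\bC^*\setminus\pm r$ and $t\in\bH_r$, set $w=z/2\pi it$ and
\[L_r(z,\eta,t)=\begin{cases}\Lambda(w,-\eta)&\text{if }z\in i\bH_r,\\ \Lambda(-w,1+\eta)^{-1}&\text{if }z\in-i\bH_r.\end{cases}\]

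\begin{lemma}\label{L}
For fixed $\eta$, the function $L_r$ tends to $1$ as $t\to0$ in $\bH_r$, and $L_r^{\pm1}$ has polynomial growth as $t\to\infty$. On $\bH_{r_-}\cap\bH_{r_+}$ we have
\[L_{r_+}/L_{r_-}=\big(1-e^{\pm(2\pi i\eta-z/t)}\big)^{\mp1}\quad\text{if }\pm z\in\Delta,\]
and $L_{r_+}=L_{r_-}$ otherwise.
\end{lemma}

\begin{proof}
The first argument of $\Lambda$ stays in a closed subsector of $\bC\setminus\bR_{\leq0}$. So the limit is Stirling's formula, and the growth is clear from the definition. Euler's reflection formula gives
\[\Lambda(w,-\eta)\Lambda(-w,1+\eta)=\big(1-e^{\pm2\pi i(\eta-w)}\big)^{-1}\quad\text{for }\pm\Im w<0.\]
If $\pm z\in\Delta$ then $\pm\Im w<0$ on $\bH_{r_-}\cap\bH_{r_+}$, and the jumps follow.
\end{proof}

\subsection{Exponential integrals}

For $n\geq0$, $z\in\bC^*\setminus r$ and $t\in\bH_r$ consider the Laplace integral
\[h^n_r(z,t)=\frac1{2\pi i}\int_r\Big(\frac\zeta z\Big)^n\,\frac{e^{-\zeta/t}\,d\zeta}{\zeta-z}.\]
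Integrals of this kind are the usual tool in Borel summation; compare \cite{BT}.

\begin{lemma}\label{h}
On $\bH_{r_-}\cap\bH_{r_+}$, the difference $h^n_{r_+}-h^n_{r_-}$ equals $e^{-z/t}$ if $z\in\Delta$, and vanishes otherwise. On each closed subsector of $\bH_r$ there is a constant $C$, independent of $z$ and $n$, such that
\[|h^0_r(z,t)|\leq C\log(1+|t/z|),\qquad|h^n_r(z,t)|\leq n!\,(C|t/z|)^{n+1}.\]
\end{lemma}

\begin{proof}
The first claim is the residue theorem. Suppose $t$ makes an angle at most $\frac\pi2-2\epsilon$ with $r$, and rotate the contour through $\epsilon$ away from $z$. On the new contour $\Re(\zeta/t)\geq c|\zeta/t|$ and $|\zeta-z|\geq c(|\zeta|+|z|)$, where $c>0$ depends only on $\epsilon$. Both bounds follow on integrating.
\end{proof}

\section{The quantum Riemann-Hilbert problem}

In this section we state the problem, reduce it to a family of scalar problems, and solve it under condition \eqref{crit}. The structure is always convergent and uncoupled.

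\subsection{Automorphisms associated to sectors}

Let $c$ be an exponentially bounded family, supported on the lines through active classes. Let $W_\Delta\subset X$ be the open set where the series in
\begin{equation}\label{S}
S_\Delta=\exp\sum_{Z(\gamma)\in\Delta}c(\gamma)\,y_\gamma
\end{equation}
converges absolutely and locally uniformly. If $e^{i\phi}$ bisects $\Delta$, then $W_\Delta$ is stable under translation of $\theta$ by $ia\Re(e^{-i\phi}Z)$ for $a\geq0$. By the support property, these translations move any compact set into $W_\Delta$ once $a$ is large. Hence $W_\Delta$ is non-empty and connected. A meromorphic continuation of $S_\Delta$ to $X$, if it exists, is $V_\bZ$-periodic and has no zeroes or poles in $W_\Delta$.

By \eqref{alg} we have $\Ad_{\DT_q(\Delta)}(y_\beta)=S_{\Delta,\beta}\,y_\beta$, where $S_{\Delta,\beta}$ is the function \eqref{S} for the family
\begin{equation}\label{cbeta}
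c_\beta(\gamma)=(1-q^{\pair\beta\gamma})D(\gamma)=\frac{1-q^{\pair\beta\gamma}}{v^{-d(\gamma)}-v^{d(\gamma)}}\,N(\gamma).
\end{equation}

\subsection{Statement of the problem}

A map $\Psi\colon\bH_r\to\Aut_\bC\cA$ is meromorphic if for each $a\in\cA$ there is a finite sum $\sum_\beta a_\beta(p,t)y_\beta$, with $a_\beta$ meromorphic on $X\times\bH_r$, which restricts to $\Psi(t)(a)$ on each slice $X\times\{t\}$. We state the problem of \cite[Sections 3.6 and 5.3]{BBS} in terms of the maps denoted there by $\Psi=\Phi\circ\epsilon_Z$.

\begin{problem}\label{qRH}
Find meromorphic maps $\Psi_r\colon\bH_r\to\Aut_\bC\cA$, one for each non-active ray $r$, with the following properties.
\begin{itemize}
\item[(qRH1)] If $r_\pm$ are non-active, the functions $S_{\Delta,\beta}$ continue meromorphically to $X$, and
\[\Psi_{r_+}(t)=\Psi_{r_-}(t)\circ\tilde\bS_q(\Delta)\quad\text{on }\bH_{r_-}\cap\bH_{r_+}.\]
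Here $\tilde\bS_q(\Delta)$ fixes $\cM(X)$ and sends $y_\beta$ to $S_{\Delta,\beta}(\tau,\theta-Z/2\pi it)\,y_\beta$.
\item[(qRH2)] For each $a\in\cA$ and almost every $p$, the coefficients of $\Psi_r(t)(a)$ at $p$ tend to those of $a$, as $t\to0$ in closed subsectors of $\bH_r$.
\item[(qRH3)] For each $a\in\cA$ and almost every $p$, these coefficients have at most polynomial growth as $t\to\infty$ in closed subsectors of $\bH_r$.
\end{itemize}
\end{problem}

Allowing a null set of exceptional points $p$ makes the non-existence and uniqueness statements stronger. The solutions we construct satisfy (qRH2) and (qRH3) at every point where the coefficients of $a$ are holomorphic.

\subsection{Reduction to scalar problems}

We use the theorem of Iss'sa \cite{Iss}: every $\bC$-algebra automorphism of the field of meromorphic functions on a connected Stein manifold is induced by a biholomorphism.

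\begin{lemma}\label{rigid}
Every solution of Problem \ref{qRH} fixes $\cM(X)$ pointwise and satisfies $\Psi_r(t)(y_\beta)=f_{r,\beta}\,y_\beta$, with $f_{r,\beta}$ meromorphic on $X\times\bH_r$.
\end{lemma}

\begin{proof}
Ordering $\Gamma_m$ and comparing extreme terms shows that the units of $\cA$ are the non-zero homogeneous elements. So $\cM(X)$ consists of $0$, $-1$, and the units $u$ for which $u+1$ is a unit. It is therefore preserved by $\Psi_r(t)$, which acts on it through a biholomorphism $g_t$ of $X$. By (qRH1), $g_t$ does not depend on $r$.

Let $\lambda$ be a linear function on $X$. The function $E(p,t)=\exp\lambda(g_t(p))$ is meromorphic on $X\times\bC^*$, and is holomorphic and nowhere zero on each slice. Its divisor is empty: no component can be a slice, and a general point of any other component would give a zero or pole on a slice. By (qRH2) and (qRH3), for almost every $p$ the function $E(p,-)$ is entire, nowhere zero and of polynomial growth, with value $e^{\lambda(p)}$ at $t=0$. So it is constant. Since $\lambda$ was arbitrary, $g_t$ is the identity.

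Finally $\Psi_r(t)(y_\beta)$ is a unit for every $t$, so only one of its coefficients is not identically zero. By (qRH2) it is the coefficient of $y_\beta$.
\end{proof}

Multipliers whose restrictions to all slices are defined and non-zero give automorphisms precisely when
\begin{equation}\label{cocycle}
f_{r,\beta+\beta'}=f_{r,\beta}\cdot T_\beta^*f_{r,\beta'}.
\end{equation}
In particular $f_{r,\beta}^{-1}=T_\beta^*f_{r,-\beta}$. Problem \ref{qRH} thus amounts to solving the following problem for each family $c=c_\beta$, compatibly with \eqref{cocycle}.

\begin{problem}\label{scalar}
Find non-zero meromorphic functions $f_r$ on $X\times\bH_r$, for non-active $r$, such that:
\begin{itemize}
\item[(i)] the functions \eqref{S} continue meromorphically to $X$, and $f_{r_+}=f_{r_-}\cdot S_\Delta(\tau,\theta-Z/2\pi it)$;
\item[(ii)] for almost every $p$, we have $f_r\to1$ as $t\to0$ in closed subsectors;
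\item[(iii)] for almost every $p$, the functions $f_r^{\pm1}$ have polynomial growth as $t\to\infty$ in closed subsectors.
\end{itemize}
\end{problem}

\begin{remark}
Nothing would change if the jump in (i) were imposed only where the series converges. In the variables $(\tau,\theta-Z/2\pi it,t)$, the ratio $f_{r_+}/f_{r_-}$ would be independent of $t$ on an open set, hence everywhere. It would then provide the continuation of $S_\Delta$.
\end{remark}

\subsection{The solution}\label{soln}

We now prove that \eqref{crit} is sufficient. By \eqref{cbeta}, adding families $N$ multiplies the jumps. So we can treat the summands of \eqref{crit} separately and multiply the resulting multipliers.

Consider first $N_{\gamma,P}$. Put $d=d(\gamma)$ and $\pair\beta\gamma=bd$. Formula \eqref{cbeta} gives
\[c_\beta(k\gamma)=\frac1k\sum_{P(\tau,\alpha)=0}\ \sum_{j=0}^{b-1}e^{2\pi ik(\alpha+(j+\frac12)d\tau)},\qquad k\neq0.\]
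For $b<0$ we read $\sum_{j=0}^{b-1}$ as $-\sum_{j=b}^{-1}$, and similarly for products. Put
\begin{equation}\label{sol1}
f_{r,\beta}=\prod_{P(\tau,\alpha)=0}\ \prod_{j=0}^{b-1}L_r\big(Z(\gamma),\eta_{\alpha,j},t\big),\qquad\eta_{\alpha,j}=\theta(\gamma)+\alpha+(j+\tfrac12)d\tau.
\end{equation}
This is symmetric in the roots of $P$, and so is meromorphic on $X\times\bH_r$. If $\pm Z(\gamma)\in\Delta$ then $S_{\Delta,\beta}=\prod_{\alpha,j}(1-e^{\pm2\pi i\eta_{\alpha,j}})^{\mp1}$, and otherwise $S_{\Delta,\beta}=1$. Thus \eqref{sol1} solves Problem \ref{scalar} by Lemma \ref{L}. Since $T_\beta$ replaces $j$ by $j+b$, it also satisfies \eqref{cocycle}.

The family $e$ is supported on lines through active classes. Let $c^e_\beta$ be obtained from \eqref{cbeta} by substituting $e$ for $N$. It is rapidly decreasing, so the corresponding series in \eqref{S} converges on all of $X$. Put
\begin{equation}\label{sol2}
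f_{r,\beta}=\exp\sum_\gamma c^e_\beta(\gamma)\,y_\gamma\,h^0_r(Z(\gamma),t).
\end{equation}
By Lemma \ref{h} and the support property, the sum converges and is $O(\log(1+|t|))$ on closed subsectors, locally uniformly in $p$. The same lemma gives the jumps, so \eqref{sol2} solves Problem \ref{scalar}. Finally \eqref{cocycle} follows from $c^e_{\beta+\beta'}(\gamma)=c^e_\beta(\gamma)+q^{\pair\beta\gamma}c^e_{\beta'}(\gamma)$. \qed

\section{The converse}

In this section we prove that \eqref{crit} is necessary, by determining the zeroes and poles of the jumps. Until Section \ref{end} we fix a family $c$ as in \eqref{S}, and a solution $f_r$ of Problem \ref{scalar}. Call a ray \emph{generic} if it does not meet $Z(\Gamma_e)$. Generic rays are dense and non-active, and in this section $r,r_\pm$ are always generic.

\subsection{Divisors attached to rays}

For an irreducible hypersurface $Y\subset X$, let $n_r(Y)$ be the order of $f_r$ along the irreducible hypersurface
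\[\tilde Y=\{(\tau,\theta,t)\in X\times\bH_r:(\tau,\theta-Z/2\pi it)\in Y\}\cong Y\times\bH_r.\]
The jumping condition gives
\begin{equation}\label{orders}
n_{r_+}(Y)-n_{r_-}(Y)=\ord_YS_\Delta.
\end{equation}
Say that $Y$ is \emph{attached} to a ray $\ell$ if $r\mapsto n_r(Y)$ is non-constant in every neighbourhood of $\ell$. This function is constant on any arc of rays to none of which $Y$ is attached. So the attached hypersurfaces are exactly the components of the divisors of the functions $S_\Delta$. These divisors are periodic, and hence the image $\bar Y$ of an attached hypersurface in $\cH\times V/V_\bZ$ is a closed irreducible hypersurface.

Given a ray $\ell=\bR_{>0}e^{i\phi}$, we write
\begin{equation}\label{AB}
e^{-i\phi}Z|_{\Gamma_e}=A+iB,\qquad A,B\in V_\bR.
\end{equation}

\begin{lemma}\label{attach}
Suppose that $Y$ is attached to $\ell$.
\begin{itemize}
\item[(a)] $Y$ is invariant under translation by $\bC B$.
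\item[(b)] The ray $\ell$ is not generic, and the rays to which $Y$ is attached are exactly $\pm\ell$.
\item[(c)] For each compact $K\subset\cH$ there is a constant $C$, independent of $Y$ and $\ell$, such that
\[\tau\in K,\quad(\tau,\theta+\zeta A)\in Y\implies|\Im\zeta|\leq C(1+\|\Im\theta\|).\]
\end{itemize}
\end{lemma}

\begin{proof}
We first show that, for a suitable $C=C(K)$, the hypersurface $Y$ misses every point with
\begin{equation}\label{avoid}
\tau\in K,\qquad\Im\theta=u+aA+bB,\qquad u\in V_\bR,\quad b\in\bR,\quad a>C(1+\|u\|).
\end{equation}
Suppose that $c(\gamma)\neq0$ and that $Z(\gamma)$ lies within an angle $\epsilon$ of $\ell$. If $\epsilon$ is small in terms of $a$ and $b$, then
\[\Im\theta(\gamma)\geq(a\cos\epsilon-|b|\sin\epsilon)|Z(\gamma)|-\|u\|\|\gamma\|\geq(\tfrac12\kappa a-\|u\|)\|\gamma\|.\]
Choose $C$ large in terms of $\kappa$ and the exponential bound for $c$ near $K$. The point \eqref{avoid} then lies in $W_\Delta$ for all $\Delta$ close enough to $\ell$. Since $Y$ is a component of the divisor of one such $S_\Delta$, the point is not on $Y$.

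For (a) we can assume $B\neq0$. For $p\notin Y$ let $\delta(p)\in(0,\infty]$ be the distance from $p$ to $Y$ along the line $p+\bC B$. The domain $X\setminus Y$ is connected and pseudoconvex. By Hartogs' theorem (see \cite[Section 2.6]{Hor}), $-\log\delta$ is either plurisubharmonic or identically $-\infty$. By \eqref{avoid} it equals $-\infty$ on an open set, and hence everywhere. This proves (a).

For (b), note that $\bar Y$ is not invariant under $\bR A$. Otherwise, being analytic, it would be invariant under $\bC A$, contradicting \eqref{avoid}. Now if $Y$ were attached to a ray $\ell'\neq\pm\ell$, it would be invariant under the span of $B$ and the corresponding vector $B'$, and this span contains $A$. If $\ell$ were generic, then $B(\gamma)=0$ would imply $A(\gamma)=0$ for $\gamma\in\Gamma_e$. By Kronecker's theorem the closure of $\bR B$ in $V_\bR/V_\bZ$ would then contain $\bR A$, and this closure preserves $\bar Y$. So neither case occurs.

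It follows that $n_r(Y)$ is constant on each of the two open half-planes bounded by $\pm\ell$, and that the two values differ. Hence $Y$ is attached to $-\ell$ too. Applying \eqref{avoid} to both rays gives (c).
\end{proof}

\subsection{The shape of the divisors}

We now bring in the limit at $t=0$.

\begin{lemma}\label{shape}
If $Y$ is attached to $\ell$, then $Y=\{P(\tau,\theta(\gamma))=0\}$ for a primitive class $\gamma\in\Gamma_e$ with $Z(\gamma)\in\ell$, and a monic polynomial $P$ over $\cO(\cH)$.
\end{lemma}

\begin{proof}
For $p=(\tau,\theta)$ put $E_p=\{\zeta\in\bC:(\tau,\theta+\zeta A)\in Y\}$. By Lemma \ref{attach}(c) this set lies in a horizontal strip.

\emph{Step 1. For almost every $p$, the set $\Re E_p$ is bounded above or bounded below.}
Choose $r$ with $n_r(Y)\neq0$. Then $\bH_r$ contains one of the rays $\pm i\ell$. Put $\zeta=-e^{i\phi}/2\pi it$, so that these rays correspond to $\pm\zeta>0$. By Lemma \ref{attach}(a), we have $(p,t)\in\tilde Y$ exactly when $\zeta\in E_p$. The indeterminacy locus of $f_r$ has codimension at least two, so its projection to $X$ is a null set. For $p$ outside this set, each $t\in\bH_r$ with $\zeta\in E_p$ is a zero or pole of $f_r(p,-)$. For almost every $p$, condition (ii) prevents such points from tending to $0$ in a closed subsector. This proves the claim.

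By Fubini's theorem, for almost every $\tau$ the claim holds for almost every $\theta$. Fix such a $\tau$, and let $M$ be an irreducible component of the fibre $Y_\tau\subset V$. It is a hypersurface, since $Y_\tau\neq V$.

\emph{Step 2. The stabiliser $G\subset V_\bZ$ of $M$ has infinite index.}
No line parallel to $A$ lies in $M$. By Hurwitz's theorem, there is therefore an open ball $O$, centered at a point of $M$, such that every $\theta\in O$ satisfies $\theta+\zeta A\in M$ for some $|\zeta|<1$. If $V_\bR/G$ were compact, there would be sequences of real numbers $a\to+\infty$ and $a\to-\infty$ along which $aA\to0$ modulo $G$. Then $\Re E_{(\tau,\theta)}$ would be unbounded in both directions for every $\theta\in O$, contrary to Step 1.

\emph{Step 3. $M$ is a hyperplane on which $\theta(\gamma)$ is constant, for some primitive $\gamma\in\Gamma_e$.}
The image $\bar M$ of $M$ in the torus $V/V_\bZ$ is a component of $\bar Y_\tau$. We claim that it is algebraic. Choose a primitive vector $A'=\mu(A+u)\in V_\bZ$ with $\mu>0$ and $\|u\|<1/2C$. The bound of Lemma \ref{attach}(c) then holds with $A'$ in place of $A$, and $2C/\mu$ in place of $C$. Split $V/V_\bZ=T'\times\bC^*$, with the last factor in the direction $A'$. The bound shows that $\bar M\to T'$ is proper and finite. It also shows that the monic polynomial defining $\bar M$ over $T'$ has coefficients of polynomial growth. These are therefore Laurent polynomials, proving the claim.

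By Step 2 there is a primitive $\gamma$ annihilated by $G$. Then $y_\gamma$ has the single-valued logarithm $2\pi i\theta(\gamma)$ on the smooth locus of $\bar M$. So $y_\gamma$ has no zeroes or poles on a smooth compactification of this locus, and is constant.

\emph{Step 4.} The function $\tau$ is non-constant on $Y$, so has open image. Hence a single class $\gamma$ occurs in Step 3 for uncountably many $\tau$. If $u\in V$ and $u(\gamma)=0$, the analytic set $Y\cap(Y+u)$ contains uncountably many hypersurfaces of $Y$, and so equals $Y$. Thus $Y$ is the inverse image of an irreducible curve $Y_0\subset\cH\times\bC$ under $(\tau,\theta)\mapsto(\tau,\theta(\gamma))$. Lemma \ref{attach} forces $B(\gamma)=0$ and $A(\gamma)\neq0$, so $Z(\gamma)\in\ell$ after a change of sign.

By Lemma \ref{attach}(c) with $\theta=0$, the image $\bar Y_0\subset\cH\times\bC/\bZ$ is proper over $\cH$, and in particular maps onto $\cH$. The stabiliser of $Y_0$ in $\bZ$ is trivial, since otherwise every $E_p$ would be non-empty with a real period. So $Y_0\to\bar Y_0$ induces an isomorphism of normalisations. Hence $Y_0$ is proper over $\cH$, and is the zero set of a monic polynomial.
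\end{proof}

\begin{prop}\label{necessary}
If Problem \ref{scalar} is solvable, then $c$ is the sum of a rapidly decreasing family and a finite integer combination of families of the form $k\gamma\mapsto\operatorname{sgn}(k)\,N_{\gamma,P}(k\gamma)$.
\end{prop}

\begin{proof}
Divide $\bC^*$ by generic rays into three sectors $\Delta_1,\Delta_2,\Delta_3$ of angle less than $\pi$. Suppose $Y$ is attached to $\ell\subset\Delta_i$. Since $-\ell\not\subset\Delta_i$, Lemma \ref{attach}(b) and \eqref{orders} show that $Y$ is a component of the divisor of $S_{\Delta_i}$.

Fix $\tau_0\in\cH$. By Lemma \ref{shape}, $Y$ contains a point $(\tau_0,\zeta A)$, and $|\Im\zeta|\leq C$ by Lemma \ref{attach}(c). So all the hypersurfaces $\bar Y$ meet one compact subset of $\cH\times V/V_\bZ$. As they are components of three fixed divisors, there are only finitely many of them.

Choose representatives $Y_j=\{P_j(\tau,\theta(\gamma_j))=0\}$ with $P_j$ reduced. Let $m_j$ be the change in $n_r(Y_j)$ as $r$ crosses $Z(\gamma_j)$ clockwise. The change at $-Z(\gamma_j)$ is then $-m_j$. Each of the two functions
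\[R_j^\pm=\prod_{P_j(\tau,\alpha)=0}\big(1-e^{\pm2\pi i(\theta(\gamma_j)-\alpha)}\big)\]
has as its divisor the sum of the distinct translates of $Y_j$. Therefore
\[S_{\Delta_i}\cdot\prod_{Z(\gamma_j)\in\Delta_i}(R^+_j)^{-m_j}\prod_{-Z(\gamma_j)\in\Delta_i}(R^-_j)^{m_j}\]
is holomorphic and nowhere zero on $X$, and has a holomorphic logarithm. Far enough inside $W_{\Delta_i}$, a logarithm is given by expanding each factor as a Fourier series. So the logarithm is periodic on $X$, and by Cauchy's estimates its Fourier coefficients are rapidly decreasing. Thus, up to a rapidly decreasing family, $c$ is the sum over $j$ of the families
\[k\gamma_j\longmapsto-\frac{m_j}k\sum_{P_j(\tau,\alpha)=0}e^{-2\pi ik\alpha},\qquad k\in\bZ\setminus\{0\}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Sufficiency was proved in Section \ref{soln}. Suppose there is a solution. By Lemma \ref{rigid}, Proposition \ref{necessary} applies to every $c_\beta$.

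First apply it to a basis $\beta_1,\dots,\beta_n$ of $\Gamma_m$. Away from finitely many lines, all the $c_{\beta_i}$ are rapidly decreasing. If $N(\gamma)\neq0$ then $\pair{\beta_i}\gamma\neq0$ for some $i$, and so $|1-q^{\pair{\beta_i}\gamma}|\geq1-|q|$. By \eqref{cbeta}, $N$ is rapidly decreasing away from these lines.

Let $\bZ\gamma$ be one of the remaining lines, with $\gamma$ primitive. If it contains no active class then $N$ vanishes on it. Otherwise choose $\beta$ with $\pair\beta\gamma=d(\gamma)=d$. Then \eqref{cbeta} reads
\[N(k\gamma)=\operatorname{sgn}(k)\,v^{-kd}\,c_\beta(k\gamma).\]
The factor $v^{-kd}$ shifts each root $\alpha$ by $-d\tau/2$. So Proposition \ref{necessary} for $c_\beta$ gives \eqref{crit} on this line. \qed

\section{Two special cases}

In this section we prove Theorems \ref{explicit} and \ref{unique}. Fix a primitive class $\gamma\in\Gamma_e$ with $d=d(\gamma)>0$. Put $[n]=(v^{-n}-v^n)/(v^{-1}-v)$ and
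\[a_m(v)=\sum_ja_{m,j}v^j=[md]\cdot\Omega(m\gamma;v).\]
By \eqref{D}, for $k\geq1$ we have
\begin{equation}\label{pk}
p_k(v):=\sigma(\gamma)^k\,k\,N(\pm k\gamma)=\sum_{m|k}m\,a_m(v^{k/m}).
\end{equation}
We will use the following remark. If a finite sum $\sum_\rho b_\rho\rho^k$ over distinct $\rho\in\bC^*$ decreases rapidly as $k\to+\infty$, then all the $b_\rho$ vanish, because $\sum b_\rho/(1-\rho x)$ is entire.

\subsection{Finite structures}\label{finite}

\begin{proof}[Proof of Theorem \ref{explicit}(a)]
For a root of unity $\zeta$ and $s\in\bQ$ put
\[\nu(\zeta,s)=\sum_{m:\,\zeta^m=1}a_{m,ms},\]
where $a_{m,j}=0$ if $j\notin\bZ$. This function has finite support, and $\nu(\zeta^{-1},s)=\nu(\zeta,s)$. With $v^s=e^{\pi is\tau}$, formula \eqref{pk} becomes
\[|k|\,N(k\gamma)=\sum_{\zeta,s}\nu(\zeta,s)\,\big(\sigma(\gamma)\zeta v^s\big)^{|k|}.\]
For fixed $\tau$ the numbers $\zeta v^s$ are distinct. Suppose that \eqref{crit} holds. By the remark above, the terms with $k>0$ show that $\nu$ is integer-valued. Comparing with the terms with $k<0$ shows that $\nu(\zeta,s)=\nu(\zeta^{-1},-s)$. Conversely, these two conditions give \eqref{crit} on the line $\bZ\gamma$, with $e=0$, multiplicities $\nu(\zeta,s)$, and linear polynomials with roots
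\begin{equation}\label{roots}
\alpha=\alpha_0+s\tau/2,\qquad e^{2\pi i\alpha_0}=\sigma(\gamma)\zeta.
\end{equation}

Take $\zeta$ of exact order $m$ and use descending induction on $m$. The two conditions are then seen to say that every $a_m$ is integral and palindromic. Since $[md]$ is integral, monic and palindromic, this holds precisely when every $\Omega(m\gamma)$ is integral and palindromic. Only finitely many lines contain active classes, so the result follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The ratio $R$ of corresponding multipliers of two solutions is independent of $r$, so is meromorphic on $X\times\bC^*$. For almost every $p$, the function $R(p,-)$ tends to $1$ at the origin and has polynomial growth, and is therefore rational. Its degree is bounded by some $n$ on a set of positive measure. Form the Hankel matrix of the Taylor coefficients of $R$ at $t=1$, which lie in $\cM(X)$. Its minors of size $n+2$ vanish on a set of positive measure, and so vanish identically. By Kronecker's criterion $R\in\cM(X)(t)$.

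If $R\neq1$, then $R(p,-)$ has a zero or pole in $\bC^*$ for all $p$ outside a proper analytic subset of $X$. No such subset contains the maximal totally real submanifold $X(\theta_0)$. So at most one solution is regular at $\theta_0$.

For existence, note that in \eqref{roots} we have $\zeta^m=1$ for some $m$ with $m\gamma$ active. Non-resonance gives $\theta_0(\gamma)+\alpha_0\notin\bZ$, so we can choose $\alpha_0$ with $-1<\theta_0(\gamma)+\alpha_0<0$. On $X(\theta_0)$, every argument $\eta$ in \eqref{sol1} then has $-1<\Re\eta<0$. If $Z(\gamma)\in\pm i\bH_r$ for $r\subset\Sigma$, then $w=Z(\gamma)/2\pi it$ satisfies $\pm\Re w\geq0$ on $\overline\Sigma$. So the gamma functions in \eqref{sol1} are evaluated in the open right half-plane, and the solution is regular.
\end{proof}

\subsection{Integral structures}

Theorem \ref{explicit}(b) follows from part (a) and the next result. Its last step is related to M\"uller's theorem on rational $2$-functions \cite{Mu}, but the quantum parameter allows a direct argument.

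\begin{prop}
If an integral structure satisfies \eqref{crit}, then $\Omega(\gamma;1)=0$ for all but finitely many classes $\gamma$.
\end{prop}

\begin{proof}
For a primitive class $\gamma$ as above, consider
\[F(x;v)=\exp\sum_{k\geq1}p_k(v)\frac{x^k}k=\prod_{m,j}(1-v^jx^m)^{-a_{m,j}}\in1+x\,\bZ[v^{\pm1}][[x]].\]
By \eqref{crit}, this series satisfies the hypothesis of Lemma \ref{rational}, and so is rational in $x$. If $\gamma$ is not one of the classes $\pm\gamma_j$, it is also the exponential of an entire function, and so equals $1$. Hence the active classes lie on finitely many lines, and it suffices to treat one line.

Since $F$ is rational, $p_k(v)=\sum_i\pm\rho_i(v)^k$ for finitely many non-zero algebraic functions $\rho_i$. Choose a closed arc $I$ of the unit circle on which the $\rho_i$ have analytic non-vanishing branches, and on which each $|\rho_i|$ is either identically $1$ or nowhere $1$. The series $F(x;1)$ is also rational, as its Hankel matrix has finite rank. So $p_k(1)=\sum_\rho b_\rho\rho^k$, with distinct $\rho\in\bC^*$ and non-zero integers $b_\rho$.

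Let $l$ be a large prime and $\zeta\in I$ a primitive $l$-th root of unity. Suppose $m$ divides $lk$ but not $k$. Then $l$ divides $m$, and $\zeta^{lk/m}$ is again a primitive $l$-th root of unity, at which $[md]$ vanishes. So \eqref{pk} gives
\[p_{lk}(\zeta)=p_k(1)\quad\text{for all }k\geq1.\]
Each $\rho$ therefore equals $\rho_i(\zeta)^l$ for some $i$. Since $|\rho|^{1/l}\to1$ as $l\to\infty$, the choice of $I$ forces $|\rho|=1$.

By Fatou's lemma on rational series with integer coefficients, the $\rho$ form a Galois-stable set of algebraic integers. By Kronecker's theorem they are roots of unity. Hence $F(x;1)$ is a finite product of integer powers of the polynomials $1-x^m$. Comparing with
\[F(x;1)=\prod_m(1-x^m)^{-md\,\Omega(m\gamma;1)}\]
completes the proof.
\end{proof}

\section{The adjoint form}

The lifted problem has the jumps of Problem \ref{scalar} for the family $c=D$. We prove the three parts of Theorem \ref{adjoint} in turn.

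\subsection{Meromorphic solutions}

Summing \eqref{orders} around the circle shows that, if there is a non-zero meromorphic solution, the product of the jumps has no zeroes or poles on $X$. In the doubled A$_1$ case this product is
\[\bE_q(-vy_\gamma)^{-1}\,\bE_q(-vy_{-\gamma})^{-1},\]
where $\pm\gamma$ are the active classes. Along $\theta(\gamma)=(1-\tau)/2$, the first factor has a simple pole, while the second equals $\bE_q(q)^{-1}$. This proves (a).

\subsection{Solutions near the origin}

Put $n(\gamma)=\lceil\|\gamma\|\rceil$ and
\[\psi_r=\exp\sum_\gamma D(\gamma)\,y_\gamma\,h_r^{n(\gamma)}(Z(\gamma),t).\]
By Lemma \ref{h}, the support property and the bound $n!\leq n^{n+1}$, on a closed subsector we have
\[|h^{n(\gamma)}_r(Z(\gamma),t)|\leq(C|t|)^{n(\gamma)+1}.\]
On a compact subset of $X$ we have $|D(\gamma)y_\gamma|\leq e^{C'\|\gamma\|}$. So for small $|t|$ the sum converges uniformly and is $O(t)$. The jumps are given by Lemma \ref{h}. This proves (b).

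\subsection{Solutions on a real slice}

In (c), a solution is a function $\psi(p,t)$ which, for each $p\in X(\theta_0)$, is holomorphic in $t$ on each sector between consecutive active rays, and extends continuously and without zeroes to its closure.

For an active ray $\ell$ we use the notation \eqref{AB}. The series $\DT_q(\ell)$ is constant in the direction $B$. So the jump at $s\in\ell$ is $\exp g_\ell(p,s)$, where
\[g_\ell(p,s)=\log\DT_q(\ell)(\tau,\theta+\zeta A),\qquad\zeta=-\frac{e^{i\phi}}{2\pi is}\in i\bR_{>0}.\]
The argument lies in $X(\theta_0)$. As this slice is contractible, the logarithm continues to it from the region of convergence, and is holomorphic near it.

For large $\Im\zeta$ the argument lies in the region of convergence, and the rest of the half-line $i\bR_{\geq0}$ is compact. Hence, for $p$ in a complex neighbourhood of any given point of $X(\theta_0)$, the function $g_\ell$ is holomorphic and bounded for $s$ in a thin sector around $\ell$. It is exponentially small as $s\to0$. Using the Cauchy kernel familiar from \cite{AB,AP}, put
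\[\log\psi(p,t)=\sum_\ell\frac1{2\pi i}\int_\ell g_\ell(p,s)\,\frac{t\,ds}{s(t-s)}.\]
This is real-analytic in $p$, and has the required jumps by the Plemelj formula. Rotating each contour away from $t$ inside its thin sector gives
\[|\log\psi(p,t)|\leq C\int_0^\infty\frac{\min(1,x)\,|t|\,dx}{x\,(x+|t|)}.\]
The right side tends to $0$ as $t\to0$, and is $O(\log|t|)$ as $t\to\infty$. Thus $\psi\to1$, and $\psi^{\pm1}$ has polynomial growth. The same then holds for the multipliers $\psi/T^*_\beta\psi$ of $\Ad_\psi$.

For fixed $p$, the ratio of two solutions extends to an entire function of $t$ which has no zeroes, has polynomial growth, and equals $1$ at the origin. So it is identically $1$. This proves (c).

It remains to check the hypothesis in the two families of examples. On $X(\theta_0)$ we have $0<v<1$ and $y_\gamma\in e^{2\pi i\theta_0(\gamma)}\bR_{>0}$. If $\theta_0$ is non-resonant, none of the functions $\bE_q(\sigma(\gamma)v^{n+1}y_\gamma)$ with $\gamma$ active vanishes there. So any finite product of rational powers of them continues to $X(\theta_0)$ without zeroes.

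For the doubled $m$-loop quiver with $m\geq1$, let $\gamma$ be the class of dimension one and take $\sigma(\gamma)=(-1)^m$. There are two active rays $\ell_\pm$, and the motivic generating series of the stack of representations gives
\[\DT_q(\ell_\pm)=\sum_{n\geq0}\frac{v^{mn^2+n}\,y_{\pm n\gamma}}{(1-q)\cdots(1-q^n)}.\]
This is holomorphic on $X$ with constant term $1$, so the structure is convergent. It is positive on $X(0)$, as required. \qed

\appendix

\section{A rationality criterion}

The following is a variant of the rationality criteria of Borel and Dwork \cite{Dw}, and like them is proved with Hankel determinants.

\begin{lemma}\label{rational}
Let $F=\sum_kF_kx^k\in1+x\,\bZ[v^{\pm1}][[x]]$. Suppose that on setting $v=e^{\pi i\tau}$ we have $F=(P/Q)\,e^g$, with $P,Q\in1+x\,\cO(\cH)[x]$ and $g\in\cO(\cH\times\bC)$. Then $F\in\bQ(v)(x)$.
\end{lemma}

\begin{proof}
Let $\ord$ be the valuation of the field $\mathbb{K}=\bQ((v))$. Call a sequence $b_k\in\mathbb{K}$ \emph{small} if $\ord(b_k)/k\to\infty$, that is, if $\sum b_kx^k$ is entire over $\mathbb{K}$.

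We claim that $Q^*F$ is entire over $\mathbb{K}$ for some non-zero $Q^*\in\mathbb{K}[x]$. The same then applies to $1/F$, which gives two entire series whose product is a non-zero polynomial. By their Newton polygons, both are polynomials. So $F\in\mathbb{K}(x)$, its Hankel matrix has finite rank, and $F\in\bQ(v)(x)$.

To prove the claim, cancel common factors so that $P$ and $Q$ are coprime for general $\tau$. Let $n=\deg Q$, and put
\[H_k^{(s)}=\det(F_{k+i+j})_{0\leq i,j<s}.\]
For $b\in\bZ[v^{\pm1}]$ write $\|b\|=\sup_{|v|=1/2}|b|$. Cauchy's inequality for the lowest coefficient gives $2^{-\ord b}\leq\|b\|$. Since $\|F_k\|$ grows at most exponentially, we get $\ord F_k\geq-Ck$. Since $QF$ is holomorphic on $\cH\times\bC$, a column operation makes the last column of $H_k^{(n+1)}$ rapidly decreasing in $k$. So $\|H_k^{(n+1)}\|$ decreases rapidly, and the sequence $H_k^{(n+1)}$ is small. If $n=0$ this is the claim.

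Let $n>0$, and take a general $\tau_0$ with $|v_0|<\frac12$. There $F$ is the sum of an entire function and a proper rational function with exactly $n$ poles, counted with multiplicity. The Hankel determinants of size $n$ of the latter form a non-zero geometric progression in $k$. So there is $\epsilon>0$ with $|H_k^{(n)}(v_0)|\geq\epsilon^k$ for all large $k$. The maximum principle gives $|b(v_0)|\leq|2v_0|^{\ord b}\|b\|$, and hence $\ord H_k^{(n)}\leq Ck$ for large $k$, after enlarging $C$.

For large $k$, let $u^{(k)}\in\mathbb{K}^n$ be the unique solution of
\[F_{m+n}+\sum_{i=0}^{n-1}u_iF_{m+i}=0,\qquad k\leq m<k+n.\]
At $m=k+n$ the left side equals $H_k^{(n+1)}/H_k^{(n)}$, which is small. Cramer's rule, applied to the system with determinant $H_{k+1}^{(n)}$, shows that $u^{(k+1)}-u^{(k)}$ is small. So $u^{(k)}$ converges to some $u\in\mathbb{K}^n$, and $u-u^{(k)}$ is small. It follows that $F_{k+n}+\sum_iu_iF_{k+i}$ is small. This is the claim, with $Q^*=1+\sum_iu_ix^{n-i}$.
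\end{proof}

\end{document}
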